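# Minimal Canonical Generators of the Integral Cohomology of Moduli of Parabolic Bundles on Curves

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Biswas and Raghavendra [BR] found canonical generators for the rational cohomology of smooth moduli spaces of parabolic bundles on a curve. In this paper we give canonical generators of the *integral* cohomology ring. When the genus is at least two, we decide exactly which of them are needed at each prime, for all ranks and flag types. As a consequence, we find the exact set of primes at which the theorems of [BR] remain true.

Let $X$ be a compact Riemann surface of genus $g$, and let $n\ge2$ and $d$ be integers. Let $\Delta$ be a parabolic datum of rank $n$. It consists of a finite set $J\subset X$ and, at each $x\in J$, multiplicities $n_{x,1},n_{x,2},\dots$ and weights $0\le\alpha_{x,1}<\alpha_{x,2}<\dots<1$. Points with a trivial flag play no role, so we assume that all $n_{x,i}<n$. Write $\mathcal U$ for the moduli space of semistable parabolic bundles of type $(n,d,\Delta)$, and $\mathcal{SU}\subset\mathcal U$ for the subvariety with fixed determinant $L$. Let $\mu$ be the parabolic slope of these bundles.

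**Assumption 1.1.** Semistable parabolic bundles of type $(n,d,\Delta)$ exist, and all of them are stable.

Under this assumption a universal bundle exists, and the integers $\chi=d+n(1-g)$, $n$ and $n_{x,i}$ have no common factor (Proposition 1.7). Fix integers with $w\chi+w'n+\sum w_{x,i}n_{x,i}=1$. Fix also a point $o\in X$ and a basis $\gamma_1,\dots,\gamma_{2g}$ of $H_1(X,\mathbb Z)$.

**Notation 1.2.**

* Let $U$ be a family of parabolic bundles on $T\times X$, with flags $U^{x,1}\supset U^{x,2}\supset\cdots$, and let $\pi$ be the projection to $T$. Using the slant product, put
$$a_k=c_k(U)/[o],\quad b_k^j=c_k(U)/\gamma_j,\quad u_k^{x,i}=c_k(U^{x,i}/U^{x,i+1}),\quad e_k=c_k(\pi_!U).$$

* Scalars act with weight one on the line bundle
$$\lambda(U)=(\det\pi_!U)^{w}\otimes(\det U_o)^{w'}\otimes\bigotimes_{x,i}\det(U^{x,i}/U^{x,i+1})^{w_{x,i}} .$$
Its first Chern class is $\zeta=we_1+w'a_1+\sum w_{x,i}u_1^{x,i}$. On $\mathcal U$ and $\mathcal{SU}$, the symbols $a,b,u,e$ denote the classes of $U\otimes\pi^*\lambda(U)^{-1}$, where $U$ is any universal bundle.

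* Let $M$ be a parabolic line bundle of degree $\ell$ whose weight at each $x\in J$ is one of the given weights, say $\alpha_{x,i_x}$. Put
$$s(M)=\begin{cases} n\ell-d+\sum_x\sum_{i<i_x}n_{x,i}&\text{if }\operatorname{pardeg}M>\mu,\\ d-n\ell+\sum_x\sum_{i>i_x}n_{x,i}&\text{if }\operatorname{pardeg}M<\mu.\end{cases}$$
Let $s\geq1$ be the least of these numbers, and set
$$\kappa=(n-1)(g-1)+s .$$
For example, if $J=\emptyset$ and $0<d<n$, then $s=\min(d,n-d)$.

* For a prime $p$, let $K_p$ be the set of integers $k=mp^\nu$, with $1\le m<n$ and $\nu\ge0$, such that
$$k<\kappa\quad\text{if }p\nmid n,\qquad\qquad k<\kappa+g\quad\text{if }p\mid n .$$

* For a connected graded ring $H$, we write $QH=H^{>0}/(H^{>0})^2$ for its indecomposables.

Our main results are the next two theorems.

**Theorem 1.3.** *Suppose that Assumption 1.1 holds. Then $H^*(\mathcal U,\mathbb Z)$ is torsion free, and for every prime $p$ the algebra $H^*(\mathcal U,\mathbb F_p)$ is generated by*
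$$a_k,\ b_k^j\ \ (1\le k\le n),\qquad u_k^{x,i}\ \ (1\le k\le n_{x,i}),\qquad e_k\ \ (k\in K_p).\tag{1}$$
*The ring $H^*(\mathcal U,\mathbb Z)$ is generated by the same classes, with $K_p$ replaced by $\bigcup_pK_p$. The same statements hold for $\mathcal{SU}$, with the $b_1^j$ omitted.*

**Theorem 1.4.** *Suppose in addition that $g\ge2$. Then the linear relations among the classes (1) in $QH^*(\mathcal U,\mathbb F_p)$ are spanned by the following.*

* (R1) *$\sum_iu_k^{x,i}=a_k$ for $x\in J$ and $1\le k\le n$, where $u_k^{x,i}=0$ for $k>n_{x,i}$.*
* (R2) *$\zeta=0$.*
* (R3) *$a_n=0$, in either of two cases: when $p\mid n$; or when $g=2$, $J=\emptyset$, $d\equiv\pm1\pmod n$ and $p\nmid n-1$.*

*The same holds for $\mathcal{SU}$, with the $b_1^j$ omitted.*

Theorem 1.4 gives a minimal set of generators over every field. It also gives the minimal number of integral generators in each degree, which is the maximum over $p$ of the number needed modulo $p$. Thus, above degree $2n$, the integral ring needs exactly one generator in each degree $2k$ with $k\in\bigcup_pK_p$, and no others.

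The generators are canonical in the sense of [BR]: they do not depend on the universal bundle. Indeed, $U\otimes\pi^*\lambda(U)^{-1}$ is unchanged when $U$ is tensored with a line bundle from the moduli space. This normalization follows Atiyah and Bott [AB], and involves only the integers $w,w',w_{x,i}$.

We now compare these theorems with earlier work. The results of [BR] concern rational cohomology, as do the complete sets of relations of Earl and Kirwan [EK]. For $J=\emptyset$, Atiyah and Bott [AB, Theorem 9.11] generate the integral ring by the $a_k$, the $b^j_k$ and all the Chern classes of a direct image bundle. Their method was extended to parabolic bundles by Nitsure [Ni], and torsion freeness is a standard consequence of it. The closest result known to us is that of Scaduto and Stoffregen [SS, Section 2]. For $n=2$ and $J=\emptyset$ they show that, modulo $p$, one needs only the Chern classes of the direct image with index $p^\nu\le2g-1$. Theorem 1.3 treats all ranks and parabolic data, and even in rank two it lowers this bound to $p^\nu\le g-1$ for odd $p$. Theorem 1.4 shows that the bounds defining $K_p$ are optimal.

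To discard generators we use Mumford's relations [AB, Section 9] and their duals, which are due to Earl [Ea]. The main work is to show that no other relation removes a generator. For $p\mid n$, this must be shown in degrees where relations already exist.

The generators of [BR] are integral classes. They are the Chern classes of $\mathcal Hom(U^{x,i},U^{x,i-1})$, the $b_1^j$, and the slant products $z_k/h$ with $2\le k\le n$ and $h\in H_*(X,\mathbb Z)$. Here $z_k$ is the $k$-th elementary symmetric function of the $ny_i-c_1(U)$, where the $y_i$ are the Chern roots of $U$.

**Corollary 1.5.** *Under Assumption 1.1, the classes of [BR] generate $H^*(\mathcal U,\mathbb F_p)$ and $H^*(\mathcal{SU},\mathbb F_p)$ whenever $p>n$ and $p\ge\kappa$. If $g\ge2$, they generate neither algebra for any other prime.*

The next statement is an integral form of Newstead's theorem [Ne].

**Corollary 1.6.** *Let $n=2$, $d$ odd, $J=\emptyset$ and $g\ge2$. A smallest homogeneous generating set of $H^*(\mathcal{SU},\mathbb Z)$ consists of one class of degree $2$, of $2g$ classes of degree $3$, and of one class of degree $2k$ for each $k>1$ which is a power of $2$ less than $2g$ or a power of an odd prime less than $g$.*

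The second hypothesis of [BR], the existence of a universal bundle, is superfluous. For $g\ge2$ this is due to Boden and Yokogawa [BY, Section 3].

**Proposition 1.7.** *Assumption 1.1 implies that $n$, $d$ and the $n_{x,i}$ have no common factor, and that a universal bundle exists.*

Section 2 estimates the codimensions of the unstable strata. Section 3 studies the cohomology of the classifying space of the parabolic gauge group, together with the action of the Jacobian on it. The results above are proved in Section 4.

## 2 Destabilizing Subbundles

Let $\mathfrak B$ be the stack of all parabolic bundles of type $(n,d,\Delta)$. It is smooth and irreducible, and has the homotopy type of the classifying space of the parabolic gauge group. Throughout, $\operatorname{Hom}$, $\operatorname{Ext}$ and the Euler form $\chi(\cdot,\cdot)$ are taken in the parabolic sense.

We use the following properties of the Harder–Narasimhan stratification ([AB], [Ni]; see also [EK, Section 6]).

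* A stratum is obtained by fixing the ranks, degrees and multiplicities of the successive quotients $E_1,\dots,E_r$. It is smooth, connected, and homotopy equivalent to the product of the stacks of semistable bundles of these types.
* Its normal bundle is filtered with quotients $\operatorname{Ext}^1(E_i,E_j)$, $i<j$, of ranks $-\chi(E_i,E_j)$.
* The strata can be enumerated so that every initial union is open, and their codimensions tend to infinity.

Let $c$ be the least codimension of an unstable stratum. The purpose of this section is to compare $c$ with $\kappa$. Note that $n(g-1)+s(M)$ equals $-\chi(M,E)$ or $-\chi(E,M)$ in the two cases of Notation 1.2, for any $E\in\mathfrak B$.

**Lemma 2.1.** *Let $E\in\mathfrak B$, and let $F\subset E$ be a subbundle of rank $k$ and parabolic slope greater than $\mu$. Write*
$$-\chi(F,E/F)=k(n-k)(g-1)+C.$$
*Then $C>0$. If $k\in\{1,n-1\}$, then $C\ge s$. If $2\le k\le n-2$, then $C\ge s-n+2$; if equality holds here and $k\in\{2,n-2\}$, then $C\equiv4\pmod n$.*

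*Proof.* All congruences are modulo $n$. At $x\in J$, list the weights with multiplicity as $\beta_1\le\dots\le\beta_n$. Choose $t\in\{0,\dots,n-1\}$ at random, with probability $\beta_{t+1}-\beta_t$ for $t\ge1$, and $1+\beta_1-\beta_n$ for $t=0$. Let $\operatorname{pos}_t(a)\in\{0,\dots,n-1\}$ be the residue of $a-t-1$. For a $j$-element set $I\subset\{1,\dots,n\}$, put
$$v_t(I)=\sum_{a\in I}\operatorname{pos}_t(a)-\binom j2 .$$
This counts the pairs $a\in I$, $b\notin I$ with $\operatorname{pos}_t(a)>\operatorname{pos}_t(b)$. Let $\varphi_x(I)$ be its mean value. Then
$$v_t(I)\equiv v_0(I)-jt,\qquad \varphi_x(I)=v_0(I)-\sum_{a\in I,\,b\notin I}(\beta_a-\beta_b).\tag{2}$$
A *pattern of rank $j$* is a collection $\mathbf I=(I_x)_{x\in J}$ of $j$-element sets. Put $\varphi(\mathbf I)=\sum_x\varphi_x(I_x)$ and $r(\mathbf I)=-jd+\sum_xv_0(I_x)$.

The weights of $F$ define a pattern $\mathbf I$ of rank $k$, where within a block of equal weights we take the smallest indices. Riemann–Roch gives $C=n\deg F+r(\mathbf I)$. By (2), the slope condition says that $C>\varphi(\mathbf I)$. Thus
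$$C\equiv r(\mathbf I),\qquad C>\varphi(\mathbf I)\ge0 .\tag{3}$$

Conversely, take a pattern $\mathbf I'$ of rank $1$ or $n-1$ and an integer $C'\equiv r(\mathbf I')$ with $C'>\varphi(\mathbf I')$. The same formulas define the degree and weights of a destabilizing line subbundle or line quotient $M$, and $s(M)\le C'$. Putting $\sigma=s-1$, we obtain
$$\varphi(\mathbf I')\ge C'\quad\text{whenever }\mathbf I'\text{ has rank }1\text{ or }n-1,\ \ C'\equiv r(\mathbf I'),\ \ C'\le\sigma.\tag{4}$$
This settles the cases $k\in\{1,n-1\}$. Assume now that $2\le k\le n-2$. Parabolic duality exchanges $k$ and $n-k$ and preserves $s$ and $C$, so for the last assertion we may take $k=2$.

Suppose that $a_1,\dots,a_n$ is an ordering of $\{1,\dots,n\}$ with $\varphi_x(\{a_{i+1}\})\le\varphi_x(\{a_i\})+1$. Then $j\mapsto\varphi_x(\{a_1,\dots,a_j\})$ is concave. The cyclic orderings have this property, since $\operatorname{pos}_t(a+1)\le\operatorname{pos}_t(a)+1$. So does the ordering by increasing $\varphi_x(\{a\})$, because a trip round the cycle must cross each gap between consecutive values upwards. Hence $m_x(j)=\min_{|I|=j}\varphi_x(I)$ is concave. For any concave function $h$ we have
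$$(n-2)h(k)\ge(n-1-k)h(1)+(k-1)h(n-1).\tag{5}$$
Call $x$ *regular* if $I_x$ is a cyclic interval.

*Case 1: every point is regular.* Let $\mathbf I^j$ consist of the intervals of length $j$ with the same initial elements as the $I_x$. By (2), $r(\mathbf I^j)\equiv j\rho$ for some $\rho$. Choose $C',C''\in[\sigma-n+1,\sigma]$ with $C'\equiv\rho$ and $C''\equiv-\rho$. By (3), (4) and (5),
$$(n-2)C>(n-1-k)C'+(k-1)C''.$$
Both sides are congruent to $-2k\rho$, so they differ by at least $n$. Therefore $(n-2)(C-\sigma+n-1)\ge n$, which gives $C\ge\sigma-n+3=s-n+2$.

If equality holds and $k=2$, then $C',C''\ge C-2$ and
$$(n-3)(C'-C+2)+(C''-C+2)\le n-4 .$$
Hence $C'=C-2$. This says that $\rho\equiv2\rho-2$, so $C\equiv2\rho\equiv4$.

*Case 2: some point $x$ is irregular.* Then $v_t(I_x)\ge1$ for all $t$. Apply (4) with $C'=\sigma$, using minimizing sets away from $x$ and choosing the set at $x$ to meet the congruence. The values of $\varphi_x$ on a singleton and on its complement add up to $n-1$, so we get
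$$\sum_{y\ne x}m_y(1)\ge\sigma-n+1+m_x(n-1),\qquad\sum_{y\ne x}m_y(n-1)\ge\sigma-n+1+m_x(1).\tag{6}$$
By (5), $\varphi(\mathbf I)\ge\sigma-n+2$, so again $C\ge\sigma-n+3$. It remains to exclude equality when $k=2$. Suppose that $k=2$ and $C=\sigma-n+3$. We shall prove that $\varphi(\mathbf I)\ge C$, contrary to (3).

Suppose first that $x$ is the only irregular point. At the other points take intervals of length $j$ as in Case 1. Their contribution to $r$, together with $-jd$, is congruent to $j\rho$ for some $\rho$. Choose sets $I',I''$ at $x$, of sizes $1$ and $n-1$, with $\rho+v_0(I')\equiv-\rho+v_0(I'')\equiv\sigma$. By (4) and (5), $(n-2)\varphi(\mathbf I)$ is at least the mean of
$$Y_t=(n-2)(v_t(I_x)+\sigma)-(n-3)v_t(I')-v_t(I'').$$
By (2), the three values of $v_t$ here are congruent to $C-2(\rho+t)$, $\sigma-(\rho+t)$ and $\sigma+(\rho+t)$ respectively. Thus $Y_t\equiv(n-2)C$. Also $Y_t\ge(n-2)(\sigma-n+2)>(n-2)C-n$. Hence $Y_t\ge(n-2)C$, as required.

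Suppose next that $x'$ is a second irregular point. Put
$$h(j)=\sum_{y\ne x,x'}m_y(j),\qquad\delta=\sum_{y=x,x'}(m_y(1)-m_y(n-1)),\qquad\eta=\frac{n-4}{2n-4}.$$
Adding (6) for $x$ and for $x'$ gives $h(1)\ge C-2-\delta/2$ and $h(n-1)\ge C-2+\delta/2$. So $h(2)\ge C-2-\eta\delta$ by (5). It is therefore enough to prove that $\varphi_y(I_y)\ge1+\eta\,m_y(1)$ at an irregular point $y$.

Write $I_y=\{a,a+l\}$ modulo $n$, with $2\le l\le n/2$, and put $q=\operatorname{pos}_t(a)$. If $q+l<n$, then $v_t(I_y)-1\ge2q\geq\eta q$. Otherwise $q\ge n/2\ge4(n-2)/n$, and $v_t(I_y)-1\ge q-2\ge\eta q$. Taking means completes the proof. $\square$

**Proposition 2.2.** *Let $g\ge2$. Then $c>(n-1)(g-1)$. Moreover, either $c\ge\kappa$, or we are in the following **exceptional case**: $g=2$, the number $c=\kappa-1$ is a multiple of $n$ with $c\ge2n$, and every stratum of codimension $c$ has two steps, of ranks $2$ and $n-2$ in some order.*

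*Proof.* The codimension of a stratum is at least $-\chi(E_1,E/E_1)$. The inequality is strict if there are more than two steps, because $-\chi(E_i,E_j)>0$ by (3) applied to $E_i\subset E_i\oplus E_j$. Apply Lemma 2.1 to $F=E_1$, of rank $k$. The first assertion follows, and the codimension is at least $\kappa$ if $k\in\{1,n-1\}$. For the other values of $k$,
$$-\chi(E_1,E/E_1)-\kappa\ge(k-1)(n-k-1)(g-1)-(n-2).$$
The right side is negative only if $g=2$ and $k\in\{2,n-2\}$, and it then equals $-1$. If this value is attained, then $C\equiv4\pmod n$. The codimension $2(n-2)+C$ is then a multiple of $n$ greater than $n$. $\square$

## 3 Cohomology of the Classifying Space

In this section $U$ is the universal bundle on $\mathfrak B\times X$, and $A=H^*(\mathfrak B,\mathbb Z)$. Put $f_k=c_k(U)/[X]$ and $e=1+e_1+e_2+\cdots$. Let $\mathrm{pt}\in H^2(X,\mathbb Z)$ be the class of a point.

For $J=\emptyset$ we use the following facts from [AB, Theorem 2.15, Proposition 2.20 and their proofs].

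* The ring $A$ is torsion free, and is generated by the $a_k$, $b_k^j$ and $e_k$.
* The algebra $A\otimes\mathbb Q$ is free graded commutative on $a_k,b_k^j$ $(1\le k\le n)$ and $f_k$ $(2\le k\le n)$.
* Restriction to the one-skeleton of $X$ gives a fibration with fibre $\Omega SU(n)$ over the homotopy quotient of $U(n)^{2g}$ by $U(n)$. The $a_k,b_k^j$ generate the integral cohomology of the base. The $e_k$ generate that of the fibre, which is torsion free [Bo].

For general $J$, the stack $\mathfrak B$ is a product of flag bundles over the stack for $J=\emptyset$. So $A$ is obtained by adjoining the $u_k^{x,i}$, subject to the relations $\prod_i(1+u_1^{x,i}+\cdots)=1+a_1+\dots+a_n$. In all cases $A$ is torsion free, and so is
$$\bar A=A/(a_k,b_k^j,u_k^{x,i})\cong H^*(\Omega SU(n),\mathbb Z).$$

If the subscript $k$ denotes the component of degree $2k$, then Grothendieck–Riemann–Roch reads
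$$(\log e)_k=-\tfrac1k(\log c(U))_{k+1}/[X]+(1-g)(\log c(U))_k/[o].\tag{7}$$

**Lemma 3.1.**

1. *The odd part of $QA$ is free on the $b_k^j$. For $k<n$, the group $Q^{2k}A$ has generators $e_k,a_k,u_k^{x,i}$ and relations (R1).*
2. *If $m\mid k$ and $m\ge n$, then $me_k=0$ in $Q\bar A$.*
3. *For $1\le k\le n$ we have $ke_k=(d+k(1-g))a_k-f_{k+1}$ in $QA$, where $f_{n+1}=0$.*

*Proof.* By the description of $A$ above, we may assume that $J=\emptyset$. The linear part of (7) gives assertion 3 over $\mathbb Q$. The generators in assertion 1 are therefore independent over $\mathbb Q$. This proves assertion 1, and hence assertion 3 for $k<n$.

Regard the $e_k$ as the elementary symmetric functions of variables $y_i$, with power sums $P_j$. Over $\bar A$ we have $c(U)=1+(d+f_2+\dots+f_n)\mathrm{pt}$. By (7), $P_j=0$ in $\bar A\otimes\mathbb Q$ for $j\ge n$. Consider the $(k/m)$-th elementary symmetric function of the $y_i^m$. It is an integral polynomial in the $e_j$, and also a rational polynomial without constant term in $P_m,P_{2m},\dots$. So it vanishes in the torsion free ring $\bar A$. By Newton's identities its linear term is $\pm me_k$. This proves assertion 2.

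In particular, $ne_n$ is an integral multiple of $a_n$ in $QA$. Since $a_n\neq0$ in $QA\otimes\mathbb Q$, the multiple is the one found over $\mathbb Q$. This proves assertion 3 for $k=n$. $\square$

We next construct homomorphisms which detect the $e_k$. Fix $m$ with $1\le m<n$. Let $\Gamma=\bigoplus_N\mathbb Z\tau^{[N]}$, where $\tau^{[N]}=\tau^N/N!$ and $\deg\tau=2m$. Let $\Lambda$ be the exterior algebra on $H_1(X,\mathbb Z)$, placed in degree $2m-1$. Let $\Theta\in\Lambda^2$ be the element defined by the intersection form; its divided powers are integral. Define a ring homomorphism
$$\Psi:A\to\Gamma\otimes\Lambda\otimes\mathbb Q,\qquad b_m^j\mapsto\gamma_j,\quad f_{m+1}\mapsto-m\tau,$$
by sending all the other rational generators $a,b,f,u$ to zero. Then $c(U)$ maps to $1+B+(d-m\tau)\mathrm{pt}$, where $B\in\Lambda^1\otimes H^1(X)$ satisfies $B^2=\pm2\Theta\,\mathrm{pt}$. By (7),
$$\Psi(e)=\exp\Big(\tau\pm\frac{\Theta}{2m-1}\Big).$$
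Hence $\Psi$ induces a homomorphism $A\to\Gamma\otimes\Lambda'$ for each of two choices of $\Lambda'$. One is $\Lambda[1/(2m-1)]$. The other is the image $\bar\Lambda$ of $\Lambda$ in $(\Lambda\otimes\mathbb Q)/(\Theta)$.

For $k=mN$, let $D:A^{2k}\to\mathbb Z$ be the coefficient of $\tau^{[N]}\otimes1$ in $\Psi$. Then $D(e_k)=1$. If $N$ is a power of $p$, then $D$ is divisible by $p$ on decomposable elements, because $p\mid\binom Ni$ for $0<i<N$.

The Jacobian $\mathrm{Jac}$ acts on $\mathfrak B$ by tensoring with the Poincaré bundle $\mathcal P$, normalized at $o$. Identify $H_1(\mathrm{Jac},\mathbb Z)$ with $H_1(X,\mathbb Z)$. Pulling back by the action and taking the slant product with $\gamma_j$ defines a derivation $\partial_j$ of $A$ of degree $-1$.

**Lemma 3.2.** *For either choice of $\Lambda'$ and all $\omega\in A$, we have*
$$\Psi(\partial_j\omega)\equiv\pm\gamma_j\,\frac{d}{d\tau}\Psi(\omega)\pmod n$$
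*in $\Gamma\otimes\Lambda'$, with a sign independent of $\omega$.*

*Proof.* Both sides are odd derivations along $\Psi$, so it suffices to check generators. Over the circle $\gamma_j$, the class $\xi=c_1(\mathcal P)$ is the product of a generator of $H^1(S^1)$ and the Poincaré dual of $\gamma_j$. There
$$c_k(U\otimes\mathcal P)=c_k(U)+(n-k+1)\xi\,c_{k-1}(U),\qquad \operatorname{ch}(U\otimes\mathcal P)=(1+\xi)\operatorname{ch}U .$$
Thus $\partial_j$ kills the $a_k$ and the $u_k^{x,i}$. Also $\partial_jb_k^l$ is an integral multiple of $(n-k+1)a_{k-1}$, where $a_0=1$. On these generators both sides vanish modulo $n$. The second formula gives $\partial_j\log e=\pm\log c(U)/\gamma_j$, which $\Psi$ sends to $\pm\gamma_j$. So $\Psi(\partial_je)=\pm\gamma_j\Psi(e)=\pm\gamma_j\,d\Psi(e)/d\tau$. $\square$

Let $\mathcal R\subset A$ be the kernel of restriction to the semistable locus $\mathfrak B^{ss}$. This ideal vanishes in degrees less than $2c$. It is preserved by the $\partial_j$, since the Jacobian preserves semistability.

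**Lemma 3.3.** *For every parabolic type, $H^*(\mathfrak B^{ss},\mathbb Z)$ is torsion free and equals $A/\mathcal R$. Likewise, if $\mathfrak B_L$ is the fibre of $\det:\mathfrak B\to\operatorname{Pic}^d(X)$ over $L$, then $H^*(\mathfrak B_L^{ss},\mathbb Z)$ is a torsion free quotient of $A$.*

*Proof.* This is the argument of [AB, Sections 9 and 13]. On a stratum $S$, the torus $T=(\mathbb C^*)^r$ of scalar automorphisms of the $E_i$ acts on each $\operatorname{Ext}^1(E_i,E_j)$ by a primitive character. Pull-back by the resulting map $BT\times S\to S$ is injective in cohomology. It takes the Euler class of the normal bundle to a polynomial over $H^*(S)$ whose top homogeneous part is a product of primitive linear forms. So multiplication by the Euler class is injective, with coefficients in $\mathbb Z$ or in $\mathbb F_p$.

The Thom–Gysin sequences now show that restriction to $\mathfrak B^{ss}$ is onto with these coefficients. Since $A$ is torsion free, every class modulo $p$ on $\mathfrak B^{ss}$ lifts to an integral class. Hence there is no torsion.

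The action of the Jacobian shows that $\det$ is a submersion on every stratum, so the same argument applies to $\mathfrak B_L$. Passing from $\mathfrak B$ to $\mathfrak B_L$ replaces $U(n)^{2g}$ by $SU(n)^{2g}$ in the fibration recalled above. By Leray–Hirsch, $H^*(\mathfrak B_L,\mathbb Z)$ is therefore a torsion free quotient of $A$. $\square$

**Lemma 3.4.** *In the exceptional case of Proposition 2.2, suppose that $n$ is even. Then $\partial_1\partial_2\partial_3\partial_4\,\omega\in2A$ for every $\omega\in\mathcal R^{2c+4}$.*

*Proof.* Let $S$ be an unstable stratum. The Harder–Narasimhan filtration and its intersections with the flags embed $S$ in a product, over $\mathfrak B$, of relative Quot schemes and Grassmann bundles. Let $Y_S$ be the canonical desingularization of the closure. The map $q:Y_S\to\mathfrak B$ is proper and $\mathrm{Jac}$-equivariant, has image $\bar S$, and is an isomorphism over $S$.

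By Lemma 3.3 and the Künneth formula, $H^*(S,\mathbb Z)$ is generated by the classes $a,b,u,e$ of the $E_i$. These extend to $Y_S$, because the corresponding classes in $K$-theory do. It follows that
$$\mathcal R=\sum_Sq_*H^*(Y_S,\mathbb Z).$$
Indeed, a class which vanishes on an initial union of strata becomes a Gysin image when the next stratum $S$ is added. We subtract the push-forward of an extension to $Y_S$, and continue. In each degree this process terminates.

So let $\omega=q_*\psi$. Up to sign, $\partial_1\partial_2\partial_3\partial_4$ is pull-back by the action followed by slant product with $[\mathrm{Jac}]$. This operation commutes with $q_*$. It kills $\psi$ for degree reasons unless $S$ has codimension $c$. In that case $\psi$ has degree $4$, and the operation sends it to its integral over an orbit, which we may take in $S$.

On such an orbit, the classes $a$ and $u$ of $E_i\otimes\mathcal P$ vanish, as do the $b_k^j$ for $k\ge2$. The $b_1^j$ are divisible by $n_i=\operatorname{rk}E_i$, and $e=\exp(-n_i\theta)$, where $\theta$ is the theta class of the Jacobian. The ranks $n_i$ are $2$ and $n-2$, both even. So every class of positive degree on $S$ restricts to an even class on the orbit. $\square$

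## 4 Proofs

From now on Assumption 1.1 is in force.

**Proof of Proposition 1.7.** Suppose that $q>1$ divides $n$, $d$ and all the $n_{x,i}$. Divide the type by $q$, and let $F$ lie in the open stratum of the resulting stack. The stratum of $F^{\oplus q}$ has codimension $q^2\cdot0=0$. As $\mathfrak B$ is irreducible and contains semistable bundles, $F^{\oplus q}$ is semistable. It is not stable, which is a contradiction. Hence $\lambda(U)$ is defined on $\mathfrak B$. Scalars act trivially on $U\otimes\pi^*\lambda(U)^{-1}$, so this bundle descends to a universal bundle. $\square$

It follows that $\mathfrak B^{ss}\cong\mathcal U\times B\mathbb C^*$, where $\zeta$ generates the cohomology of the second factor, and similarly for $\mathcal{SU}$. Lemma 3.3, together with Leray–Hirsch for $\det:\mathcal U\to\operatorname{Pic}^d(X)$, gives
$$H^*(\mathcal U,\mathbb Z)=A/(\mathcal R,\zeta),\qquad H^*(\mathcal{SU},\mathbb Z)=H^*(\mathcal U,\mathbb Z)/(b_1^1,\dots,b_1^{2g}).\tag{8}$$
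Both rings are torsion free, and the classes $a,b,u,e$ of $A$ map to those of Notation 1.2. By (8) it is enough to treat $\mathcal U$. We write $Q_p=QH^*(\mathcal U,\mathbb F_p)$. This is the quotient of $QA\otimes\mathbb F_p$ by the images of $\mathcal R$ and $\zeta$.

**Proof of Theorem 1.3.** Choose a degree $\ell$ and weights for which $s(M)=s$, and let $M$ vary in $\operatorname{Pic}^\ell(X)$. On $\operatorname{Pic}^\ell(X)\times\mathfrak B$, let $W$ be the class $-R\operatorname{Hom}(M,U)$ if $\operatorname{pardeg}M>\mu$, and $-R\operatorname{Hom}(U,M)$ otherwise. Over the semistable locus the homomorphisms vanish, so there $W$ is a vector bundle of rank $\kappa+g-1$. Thus the Künneth components of $c_l(W)$ lie in $\mathcal R$ for $l\ge\kappa+g$.

Over $\bar A$ the flags contribute only to the rank of $W$. In the two cases, Grothendieck–Riemann–Roch gives
$$c(W)=e^{-1}\exp(n\theta)\qquad\text{or}\qquad c(W)=(1-e_1+e_2-\cdots)\exp(n\theta).\tag{9}$$
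For $0\le j\le g$, the class $\theta^j/j!$ is integral and indivisible. Take the slant product of $c_{k+j}(W)$ with a homology class on which $\theta^j/j!$ has the value $1$. If $k+j\ge\kappa+g$, this is an element of $\mathcal R$ whose image in $Q\bar A$ is $\pm n^je_k$.

Now let $k\notin K_p$. We claim that in $Q_p$ the class $e_k$ is a combination of $a_k$ and the $u_k^{x,i}$. If the prime-to-$p$ part of $k$ is at least $n$, this follows from Lemma 3.1(2). If $p\nmid n$ and $k\ge\kappa$, take $j=g$ above. If $k\ge\kappa+g$, take $j=0$. This proves the claim, and hence the statement modulo $p$. The integral statement follows, since each cohomology group is finitely generated. $\square$

The main step towards Theorem 1.4 is the following.

**Proposition 4.1.** *If $g\ge2$, $k\in K_p$ and $k\ge n$, then $e_k\ne0$ in $Q_p$.*

*Proof.* Write $k=mN$, with $m<n$ and $N>1$ a power of $p$. By the properties of $D$ noted in Section 3, it suffices to show that $p\mid D(\omega)$ for all $\omega\in\mathcal R^{2k}$. This is clear if $k<c$, so assume that $k\ge c$.

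Suppose that $p\nmid n$. Then $c\le k<\kappa$, and Proposition 2.2 gives $k=c$ and $n\mid k$. This forces $n\mid m$, which is absurd. Hence $p\mid n$.

Let $l\le N$, and let $\Psi_l:A^{2k-l}\to(\Lambda')^l$ be the coefficient of $\tau^{[N-l]}$ in $\Psi$. Iterating Lemma 3.2 gives
$$\Psi_l(\partial_{j_1}\cdots\partial_{j_l}\omega)\equiv\pm D(\omega)\,\gamma_{j_1}\cdots\gamma_{j_l}\pmod p.\tag{10}$$

*Case 1: $k<c+g$.* Since $mN\ge c>(n-1)(g-1)$, we have $N\ge g$. Take $l=g$ and $\Lambda'=\bar\Lambda$. Suppose that $p\nmid D(\omega)$ for some $\omega\in\mathcal R^{2k}$. By (10), $\Psi_g$ maps $\mathcal R^{2k-g}$ onto $\bar\Lambda^g/p$. It therefore maps $\mathcal R^{2k-g}\otimes\mathbb C$ onto $\bar\Lambda^g\otimes\mathbb C$. We show that Hodge theory forbids this.

In each degree, the cohomology of our stacks is that of smooth varieties approximating them, so it carries a mixed Hodge structure [De]. That of $A$ is pure, because $A$ is generated by Künneth components of Chern classes. The ideal $\mathcal R$ is the image of the cohomology with supports in a closed substack of codimension $c$. By the Thom isomorphisms for the strata, it is a Hodge substructure having only types $(i,j)$ with $i,j\ge c$.

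Give $\tau$ the type $(m,m)$, and twist the Hodge structure of $H_1(X)$ so that it has types $(m,m-1)$ and $(m-1,m)$. Then $\Psi$ preserves types, and $\Theta$ has type $(2m-1,2m-1)$. Consider the $g$-th exterior power of the $(m,m-1)$-part of $H_1(X,\mathbb C)$. It is a line which survives in $\bar\Lambda\otimes\mathbb C$, since no multiple of $\Theta$ in $\Lambda^g\otimes\mathbb C$ has a component of its type. Its product with $\tau^{[N-g]}$ has type $(k,k-g)$. Since $k-g<c$, this type does not occur in $\mathcal R$. This contradicts the surjectivity above.

*Case 2: $k\ge c+g$.* Since $k<\kappa+g$, we are in the exceptional case of Proposition 2.2, with $g=2$ and $k=c+2$. Now $p\mid n\mid c$ and $p\mid k$, so $p=2$. Also $k>2n$, so $N\ge4$. Take $l=4$ and $\Lambda'=\Lambda[1/(2m-1)]$ in (10), with the four derivations $\partial_1,\dots,\partial_4$. The left side is even by Lemma 3.4, while $\gamma_1\gamma_2\gamma_3\gamma_4\ne0$ in $\Lambda'/2$. So $D(\omega)$ is even. $\square$

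**Proof of Theorem 1.4.** We have $c\ge n$ and $\kappa\ge n$. So $\mathcal R$ vanishes in degrees less than $2n$, and $K_p$ contains $1,\dots,n-1$. In these degrees the theorem follows from Lemma 3.1(1) and (8). In degrees greater than $2n$, the list (1) contains only the $e_k$ with $k\in K_p$, and Proposition 4.1 applies. It remains to treat degree $2n$. Note that $n\in K_p$ if and only if $p\mid n$.

Let $p\mid n$. Then $e_n\ne0$ by Proposition 4.1. If $J\ne\emptyset$, then $a_n=0$ by (R1). If $J=\emptyset$, then $ne_n=\chi a_n$ by Lemma 3.1(3), and $p\nmid\chi$. So again $a_n=0$.

Let $p\nmid n$. The only class to consider is $a_n$, and it vanishes by (R1) if $J\ne\emptyset$. Assume that $J=\emptyset$. By Lemma 3.1(3), $Q^{2n}A\otimes\mathbb Z_{(p)}$ is free on $a_n$. A two-step stratum in which $E_1$ has rank $k$ has codimension $k(n-k)(g-1)+n\deg E_1-kd$. So a stratum of codimension $n$ can exist only if $g=2$ and $d\equiv\pm1\pmod n$, and it is then unique. Outside this case $\mathcal R^{2n}=0$, and $a_n\ne0$ in $Q_p$.

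In the remaining case $\kappa=n$, and $\mathcal R^{2n}$ is cyclic. It contains $R=c_{n+2}(W)/[\operatorname{Pic}^\ell(X)]$. Taking $m=1$ in the definition of $D$, we get $D(R)=\pm n^2$ from (9). So $R$ generates $\mathcal R^{2n}\otimes\mathbb Z_{(p)}$.

To find the linear term of $R$, map $A$ to $\mathbb Q[y]/(y^2)$ by sending $a_n$ to $ny$ and the other rational generators to zero. Then $\operatorname{ch}U$ becomes $(n+d\,\mathrm{pt})(1+y')$, where $y'=(-1)^{n-1}y/(n-1)!$. Hence $\operatorname{ch}W$ becomes $(n+1+n\theta)(1\pm y')$, and $c(W)$ becomes
$$\exp(n\theta)\,\big(1\pm(n+1-n^2\theta)y\big).$$
The coefficient of $y\,\theta^2/2$ is $\pm(n^2(n+1)-2n^3)=\mp n^2(n-1)$. Thus $R=\mp n(n-1)a_n$ in $Q^{2n}A\otimes\mathbb Z_{(p)}$. So $a_n$ vanishes in $Q_p$ exactly when $p\nmid n-1$. $\square$

**Proof of Corollary 1.5.** For $2\le k\le n$ we have, in $QA$,
$$z_k/[o]=n^ka_k,\qquad z_k/\gamma_j=n^kb_k^j,\qquad z_k/[X]\in-n^k(k-1)e_{k-1}+\mathbb Za_{k-1}.\tag{11}$$
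The last formula uses Lemma 3.1(3). Modulo decomposables we also have $c_k(U^{x,i})=\sum_{l\ge i}u_k^{x,l}$ and
$$c_k(\mathcal Hom(V,V'))=\operatorname{rk}(V)\,c_k(V')+(-1)^k\operatorname{rk}(V')\,c_k(V).\tag{12}$$

Let $p>n$ and $p\ge\kappa$. Then $K_p\subset\{1,\dots,n-1\}$. By (11), (12) and induction along the flags, the span of $a_1$ and the classes of [BR] in $QA\otimes\mathbb F_p$ contains $\zeta$ and all the classes (1). Restriction to the classifying space of the scalars kills the classes of [BR] and does not kill $\zeta$. So $a_1$ occurs with a nonzero coefficient in the expression for $\zeta$. It is therefore redundant in $Q_p$, and Theorem 1.3 gives the first assertion.

Now let $g\ge2$. Since $\kappa\ge n$, any other prime either divides $n$ or is less than $\kappa$. If $p\mid n$, the classes of [BR] of degree $3$ vanish in $Q_p$ by (11), whereas the $b_2^j$ do not. If $p<\kappa$, then $p\in K_p$. By (11) and (12), the classes of [BR] of degree $2p$ lie in the span of $a_p$ and the $u_p^{x,i}$ in $Q_p$. By Theorem 1.4, this span does not contain $e_p$. $\square$

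**Proof of Corollary 1.6.** Here $\kappa=g$. So $K_2$ consists of the powers of $2$ less than $2g$, and for odd $p$ the set $K_p$ consists of the powers of $p$ less than $g$. By Theorem 1.4, $Q_p^2$ has dimension one for all $p$. The space $Q_p^4$ has dimension at most one, with equality for $p=2$. The remaining degrees are read off from the same theorem. $\square$

**Remark 4.2.** The hypothesis $g\ge2$ cannot be dropped from Theorem 1.4. The space $\mathcal{SU}$ is a point when $g=1$ and $J=\emptyset$, and also when $g=0$, $n=2$ and $|J|=3$. We do not determine a minimal generating set in these two genera. However, the inequality displayed in the proof of Proposition 2.2 gives $c>\kappa-n^2/4$ in every genus. The functional $D$ then shows that $e_k$ is needed modulo $p$ whenever $k\in K_p$ and $n<k\le\kappa-n^2/4$.
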